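\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\dL}{\mathtt{L}}
\newcommand{\dR}{\mathtt{R}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lang}{\mathrm{L}}
\newcommand{\pow}{\mathsf{P}}
\newcommand{\Solve}{\mathrm{Solve}}
\newcommand{\avg}{\mathrm{avg}}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\one}{\mathbf{1}}

\title{The optimal cost of computing measures of regular sets of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

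\begin{abstract}
This paper determines the time needed to compute the probability that a tree generated by a branching process is accepted by an alternating parity automaton. For $m$ letters, $n$ states, and $d$ priorities placed on transitions, an algorithm is given that works in time $2^{m(d+1)^{O(n)}}$, up to a polynomial factor. Under the Exponential Time Hypothesis this is optimal for every $d$ and every sufficiently large $n$, even if the probability is only to be compared with $1/2$. Without any hypothesis, telling measure $0$ from measure $1$ is hard for exponential time with polynomially many alternations, and it is NEXP-hard for weak automata. The algorithm rests on the fact that the distribution sought is an isolated solution of a quadratic system, once its support is fixed.
\end{abstract}

\section{Introduction}

A tree automaton divides infinite trees into those that meet a specification and those that do not. If the trees are produced at random, one would like to know how the probability is shared between the two parts. By now it is known that this can be computed. We ask at what cost.

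\begin{problem}\label{prob}
Given an alternating parity automaton $\CA$, a branching process $\CP$, and a rational number $q$, compute the measure $\mu_\CP(\lang(\CA))$ and compare it with $q$.
\end{problem}

Throughout, $m$ is the number of letters, $n$ is the number of states, and priorities belong to $\{1,\dots,d\}$. We allow priorities on transitions, which includes the case of priorities on states. By $\mathrm{poly}$ we mean a polynomial in the length of the input, with numbers written in binary.

Chen, Dr\"ager, and Kiefer~\cite{CDK} treated deterministic automata, and Michalewski and Mio~\cite{MM} treated game automata. Przyby\l ko and Skrzypczak~\cite{PS} dealt with safety automata by means of distributions over sets of states. Niwi\'nski, Przyby\l ko, and Skrzypczak~\cite{weak} extended that method to weak alternating automata. Their comparison takes time doubly exponential in $\CA$ and exponential in a polynomial of the size of $\CP$.

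Niwi\'nski, Parys, and Skrzypczak~\cite{rabin} then solved the problem for all regular languages. They compute the measure in triply exponential time and compare it with $q$ in doubly exponential space. A branching process is handled by a product with the automaton, so these bounds apply to its size as well.

We improve the bounds of both~\cite{weak} and~\cite{rabin}, and show that the new bound is the right one.

\begin{theorem}\label{thm:upper}
Problem~\ref{prob} can be solved in time $2^{m(d+1)^{O(n)}}\cdot\mathrm{poly}$. The measure is an algebraic number of degree $2^{O(m2^n)}$, and it is returned as a minimal polynomial with an isolating interval.
\end{theorem}

\begin{theorem}\label{thm:eth}
Assume the Exponential Time Hypothesis (ETH). There are constants $c>0$ and $n_0$ such that, for all fixed $n\ge n_0$ and $d\ge1$, no algorithm decides whether $\mu_\CP(\lang(\CA))>1/2$ in time $2^{m(d+1)^{cn}}\cdot\mathrm{poly}$.
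\end{theorem}

Weak automata need only two priorities, and automata with one priority are weak. Hence, under ETH, the problem studied in~\cite{weak} has time complexity $2^{m2^{\Theta(n)}}$.

We also relate priorities to alternation of quantifiers. Let $\mathrm{Cmp}_d$ ask whether the measure is at most $q$, for odd $d$, and whether it is at least $q$, for even $d$.

\begin{theorem}\label{thm:classes}\leavevmode
\begin{enumerate}
\item[(a)] $\mathrm{Cmp}_d$ reduces in time $2^{O(nd)}\cdot\mathrm{poly}$ to the truth of a $\Sigma_d$ sentence over the ordered field $\R$.
\item[(b)] $\mathrm{Cmp}_d$ is $\Sigma_d^{\mathrm P}$-hard, already for automata with one state.
\item[(c)] For the coin-flipping measure over two letters, telling measure $0$ from measure $1$ is hard for alternating exponential time with polynomially many alternations. For weak automata it is NEXP-hard.
\end{enumerate}
\end{theorem}

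As in~\cite{rabin}, the algorithm keeps the joint distribution of several approximations of the winning region. The new point is that each such distribution is an isolated solution of a polynomial system (Proposition~\ref{prop:isolated}). It can therefore be picked from a short list, and no nested quantifier elimination is needed. For the lower bounds we make a monotone fixed point search through the valuations of a Boolean formula, and then pack the resulting equations into few states.

\section{Trees, processes, and automata}

A \emph{tree} over an alphabet $A$ is a map $t\colon\{\dL,\dR\}^*\to A$. Its subtree at a node $v$ is written $t|_v$. A \emph{branching process} $\CP=\langle A,\tau,\alpha_{\mathrm I}\rangle$ consists of a distribution $\tau(a)$ on $A^2$ for every $a\in A$ and a distribution $\alpha_{\mathrm I}$ on $A$. In an input, all these probabilities are rational. The measure $\mu_a$ is obtained by labelling the root with $a$ and, going down, drawing the labels of the children of each $b$-labelled node from $\tau(b)$. We put $\mu_\CP=\sum_a\alpha_{\mathrm I}(a)\mu_a$. If all the distributions are uniform, this is the \emph{coin-flipping measure}.

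\emph{Almost surely} (a.s.) means outside a set that is null for every $\mu_a$. Given the labels down to depth $h$, the subtrees at depth $h$ are independent, and one with root label $b$ has law $\mu_b$. In particular, a property that holds a.s.\ also holds a.s.\ of all subtrees at once.

An \emph{alternating parity automaton} is a tuple $\CA=\langle A,Q,q_{\mathrm I},\delta\rangle$. Each $\delta(p,a)$ is a positive Boolean formula, possibly with constants $\top$ and $\bot$, over \emph{atoms} $(D,p',i)\in\{\dL,\dR\}\times Q\times\{1,\dots,d\}$. In the acceptance game $\exists$ resolves disjunctions and $\forall$ resolves conjunctions. An atom moves the play to the child $D$ in state $p'$ and emits the priority $i$. Player $\exists$ wins if the play reaches $\top$, or if it is infinite and the largest priority emitted infinitely often is even. The language $\lang(\CA)$ consists of the trees on which she wins from the root in state $q_{\mathrm I}$. Such languages are measurable for every Borel probability measure~\cite{GMMS}.

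If $i$ is always a function of $p'$, the priorities are \emph{on states}. If in addition they never increase along transitions, the automaton is \emph{weak}. Each priority of a weak automaton can be replaced by $1$ or $2$, according to its parity, without changing the language.

\section{Approximations}\label{sec:approx}

Fix $\CA$ and $\CP$. A \emph{profile} $X$ assigns to each tree a subset of $Q\times\{1,\dots,d\}$. Its $i$-th \emph{level} is $X_i(t)=\{p\mid(p,i)\in X(t)\}$. Profiles are ordered by pointwise inclusion.

Let $\Delta(X)(t)$ be the set of states $p$ for which $\delta(p,t(\varepsilon))$ is true when $(D,p',i)$ is read as $p'\in X_i(t|_D)$. Let $\Delta_iX$ be the profile $X$ with each of the levels $1,\dots,i$ replaced by $\Delta(X)$. Write $X[i{\gets}U]$ for $X$ with level $i$ replaced by $U$. Put $W_0X=X$ and
\[
W_iX=W_{i-1}\big(X[i{\gets}U]\big),\qquad\text{where } U=\Delta\big(W_{i-1}(X[i{\gets}U])\big),
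\]
taking the least solution $U$ for odd $i$ and the greatest one for even $i$. The fixed-point description of parity games~\cite{AN} says that every level of $(W_dX)(t)$ is the set of states from which $t$ is accepted.

Induction on $i$ gives the first two of the following properties.
\begin{itemize}
\item[(W1)] $W_i$ is monotone. The profile $W_iX$ depends only on the levels of $X$ above $i$, and agrees with $X$ on them.
\item[(W2)] $\Delta_iW_i=W_i$, and $W_jW_i=W_i$ for $j\le i$.
\item[(W3)] For odd $i$, if $\Delta_iX\le X$ and $W_{i-1}X\le X$, then $W_iX\le X$. For even $i$ the same holds with $\ge$.
\end{itemize}
For (W3), note that $\Delta(W_{i-1}X)\subseteq\Delta(X)\subseteq X_i$. So the least solution satisfies $U\subseteq X_i$, and $W_iX\le W_{i-1}X\le X$.

The value of each of these operators at $t$ depends only on the values of its argument at subtrees of $t$. Hence the operators preserve almost sure inequalities, and we identify profiles that are a.s.\ equal.

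Call $X$ \emph{$i$-low} if $X\le\Delta_iX$ and $X\le W_jX$ for all $j\le i$. For such $X$ put $\Delta_i^\uparrow X=\bigcup_k\Delta_i^kX$. This is a fixed point of $\Delta_i$, as $\Delta(X)(t)$ depends on finitely many bits of $X$. The notions of an \emph{$i$-high} profile and of $\Delta_i^\downarrow$ are dual.

\begin{lemma}\label{lem:low}
If $X$ is $i$-low, then so are $\Delta_i^\uparrow X$ and $W_jX$ for $j\le i$.
\end{lemma}

\begin{proof}
Let $Y=W_jX\ge X$. For $l\le j$ we have $W_lY=Y$. For $j<l\le i$ we have $W_lY=W_lX=W_jW_lX\ge W_jX=Y$. The inequality $Y\le\Delta_iY$ holds on the levels up to $j$ by (W2). On the other levels $Y$ equals $X$, and $X\le\Delta_iX\le\Delta_iY$.

Next let $Y=\Delta_iX\ge X$. Then $Y\le\Delta_iY$ by monotonicity. For $l\le i$ we have $W_lY\ge W_lX\ge X$. So the levels of $W_lY$ up to $l$, being equal to $\Delta(W_lY)$, contain $\Delta(X)$. This gives $W_lY\ge Y$. Finally, a union of $i$-low profiles is $i$-low.
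\end{proof}

An \emph{$i$-bracket} is a pair of profiles $B\le T$ that agree above level $i$, where $B$ is $i$-low and $T$ is $i$-high. For such a pair $B\le W_iB=W_iT\le T$. The following procedure is a form of Zielonka's algorithm~\cite{Z}, run on all trees at once; the limit operations come from~\cite{rabin}. The call $\Solve_0(B,T)$ returns $B$. For odd $i$, the call $\Solve_i(B,T)$ sets $X:=\Delta_i^\uparrow B$ and repeats these steps:
\begin{enumerate}
\item $T':=T[i{\gets}X_i]$;
\item $Y:=\Solve_{i-1}(X,T')$, and $T'$ is discarded;
\item if $Y=X$ a.s., return $X$;
\item $X:=\Delta_i^\uparrow Y$, and $Y$ is discarded.
\end{enumerate}
For even $i$ the procedure is dual and starts from $\Delta_i^\downarrow T$. The main call is $\Solve_d$ on the empty and the full profile, which form a $d$-bracket.

\begin{lemma}\label{lem:solve}
Let $(B,T)$ be an $i$-bracket. During $\Solve_i(B,T)$ the successive values of $X$ are strictly monotone, and the profiles stored at any moment form a chain between $B$ and $T$. If the call ends, it returns $W_iB$.
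\end{lemma}

\begin{proof}
We use induction on $i$ and consider odd $i$. The invariant is that $X$ is an $i$-low fixed point of $\Delta_i$, with $X\ge B$, that agrees with $B$ above level $i$. It implies $X\le W_iX=W_iT\le T$.

The profile $T'$ lies between $X$ and $T$ and agrees with $T$ below level $i$. By monotonicity it is $(i-1)$-high. Thus $(X,T')$ is an $(i-1)$-bracket, and $Y=W_{i-1}X$ lies between $X$ and $T'$. If $Y=X$, then (W3) gives $W_iX\le X$, so $X=W_iX=W_iB$. Otherwise step~4 strictly increases $X$, and it preserves the invariant by Lemma~\ref{lem:low}. The inequalities just listed give the chain.
\end{proof}

Termination is not evident, since the lattice of profiles is infinite. It is proved in Section~\ref{sec:computing}.

\section{Summaries and distributions}

A \emph{recursion} consists of a finite set $S$, a surjection $\ell\colon S\to A$, and a function $f$. The function is defined on the triples $(a,y,z)$ with $\tau(a)(\ell y,\ell z)>0$, and $f(a,y,z)\in\ell^{-1}(a)$. A \emph{distribution} on $S$ is a non-negative vector that sums to $1$ on each fibre of $\ell$. For $\beta\in\R^S$ put
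\[
\CF(\beta)(x)=\sum_{y,z\colon f(\ell x,y,z)=x}\tau(\ell x)(\ell y,\ell z)\,\beta(y)\,\beta(z).
\]
A distribution $\beta$ is \emph{stationary} if $\CF(\beta)=\beta$.

Suppose that each node of depth $h$ of a random tree is given a value in the fibre of its label. Applying $f$ upwards gives a value at the root; we call this \emph{evaluation from depth $h$}. If, given the labels down to depth $h$, the starting values are independent and drawn from $\beta$, then the result has law $\CF^h(\beta)$.

A \emph{summary} is a measurable map $Z$ from trees to a recursion such that, a.s.,
\[
Z(t)=f\big(t(\varepsilon),Z(t|_\dL),Z(t|_\dR)\big).
\]
These are the endogenous solutions of~\cite{AB}, called interpretations in~\cite{JPS}. The \emph{law} $\alpha_Z(x)=\mu_{\ell x}(Z=x)$ is stationary. Unless stated otherwise, we restrict $S$ to the support of $\alpha_Z$. Then every triple in the domain of $f$ occurs with positive probability.

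A pair of summaries is a summary. A summary of the form $\pi\circ Z$ is a \emph{quotient} of $Z$. By the last remark, $\pi$ then commutes with the two recursions, and the induced linear map $\pi_*$ commutes with $\CF$.

Let $K$ be a summary, and let $g(a,y,z,P,P')\subseteq Q$ be monotone in $P,P'\subseteq Q$. Put
\[
U^0(t)=\emptyset,\qquad U^{h+1}(t)=g\big(t(\varepsilon),K(t|_\dL),K(t|_\dR),U^h(t|_\dL),U^h(t|_\dR)\big).
\]
For each $t$ this sequence increases and stabilises at some $U(t)$. The summary $(K,U)$ is a \emph{lower extension} of $K$. Starting from $U^0(t)=Q$ gives an \emph{upper extension}. We state facts for lower extensions only, as the others are dual. Induction on $h$ gives the following.

\begin{lemma}\label{lem:sandwich}
Evaluation from depth $h$, started with arbitrary values of the form $(K(t|_v),P_v)$, a.s.\ yields a pair $(K(t),V)$ with $U^h(t)\subseteq V$. If $P_v\subseteq U(t|_v)$ for all $v$, then also $V\subseteq U(t)$.
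\end{lemma}

\begin{lemma}\label{lem:select}
Among the stationary distributions $\beta$ on $S\times\pow(Q)$ with first marginal $\alpha_K$, the law of $(K,U)$ is the only one of least weight $\sum_{x,P}\beta(x,P)\,|P|$.
\end{lemma}

\begin{proof}
At each node $v$ of depth $h$, where $K(t|_v)=x$, choose $P_v$ independently with probability $\beta(x,P_v)/\alpha_K(x)$. Evaluation gives a pair $(K,V_h)$ of law $\beta$, with $V_h\supseteq U^h$. So the weight of $\beta$ exceeds that of $\alpha_{(K,U)}$ by $\lim_h\sum_a\mathbb E_a|V_h\setminus U^h|\ge0$. If this limit is $0$, then $V_h=U$ with probability tending to $1$, and $\beta=\alpha_{(K,U)}$.
\end{proof}

A \emph{tower} is a sequence of summaries $K^0,\dots,K^k$ in which $K^0(t)=t(\varepsilon)$ and each $K^i$ is a lower or upper extension of $K^{i-1}$. A summary is \emph{tame} if it is a quotient of the last element of a tower. Quotients of tame summaries are tame. So are their extensions, because $g$ can be composed with the quotient map.

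\section{Isolated distributions}

Stationary distributions may form a continuum. For instance, if each node is an AND gate or an OR gate with probability $1/2$, then every probability of the value ``true'' is reproduced; compare~\cite{MS}. The aim of this section is the following result.

\begin{proposition}\label{prop:isolated}
The law of a tame summary is an isolated point among the stationary distributions on its support.
\end{proposition}

First let $Z$ be any summary, with support $S$ and law $\alpha$. A \emph{context} for a letter $b$ is given by a letter $a$, an element $z\in S$, and a side. For the left side its weight is $w(\kappa)=\tau(a)(b,\ell z)\alpha(z)$, which is required to be positive, and it acts on $\ell^{-1}(b)$ by $\kappa y=f(a,y,z)$. The right side is symmetric. The derivative $J$ of $\CF$ at $\alpha$ satisfies $J\one_y=\sum_\kappa w(\kappa)\one_{\kappa y}$.

A \emph{congruence} is an equivalence on $S$ that refines the fibres of $\ell$ and is preserved by contexts. A congruence $\theta$ gives a quotient $Z/\theta$. Let $V_\theta\subseteq\R^S$ consist of the vectors that sum to zero on each class. It is the kernel of the quotient map, so $\CF$ preserves $\alpha+V_\theta$.

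A set $E$ of ordered pairs of distinct $\theta$-equivalent elements is \emph{closed} if $(x,y)\in E$ and $\kappa x\ne\kappa y$ imply $(\kappa x,\kappa y)\in E$. Define $\partial\colon\R^E\to V_\theta$ by $\partial\one_{(x,y)}=\one_y-\one_x$.

\begin{lemma}\label{lem:curve}
Let $\theta$ be minimal among the congruences other than equality. Assume that $\alpha$ is an accumulation point of stationary distributions in $\alpha+V_\theta$. Then for every non-empty closed set $E$ there are arbitrarily small vectors $c\ge0$ in $\R^E$ such that $\alpha+\partial c$ is a stationary distribution different from $\alpha$.
\end{lemma}

\begin{proof}
We may assume that $E$ is a minimal non-empty closed set. The equivalence generated by $E$ is a congruence, so it equals $\theta$. Hence $\partial$ is onto. Define a non-negative matrix $M$ by
\[
M\one_{(x,y)}=\sum_{\kappa\colon\kappa x\ne\kappa y}w(\kappa)\one_{(\kappa x,\kappa y)}.
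\]
By minimality of $E$, it is irreducible or has size $1\times1$. Moreover $\partial M=J\partial$.

We claim that the spectral radius $\rho$ of $M$ is at most $1$. This is a version of Warren's necessary condition for endogeny~\cite{W}. Let $Z_h$ be the result of evaluation from depth $h$ with fresh values drawn from $\alpha$. Given the labels down to depth $h$, the variables $Z$ and $Z_h$ are independent and equally distributed. Let $\gamma_h$ be their joint law, and put $\eta_h=\min_z\gamma_h(z,z)/\alpha(z)$. Then $\eta_h>0$ by Jensen's inequality, and $\eta_h\to1$ by martingale convergence.

The pair $(Z,Z_{h+1})$ is obtained by applying $f$ to two copies of $(Z,Z_h)$, independent given their root labels. Count only the cases in which one copy lies in $E$ and the other is diagonal. This gives $\gamma_{h+1}|_E\ge\eta_hM(\gamma_h|_E)$. Also $\gamma_0|_E>0$. If $\rho>1$, multiplying by a positive left eigenvector of $M$ shows that $\gamma_h$ is unbounded, which is absurd. The claim follows.

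The map $\beta\mapsto\CF(\beta)-\beta$ from $\alpha+V_\theta$ to $V_\theta$ is not injective near $\alpha$. So $1$ is an eigenvalue of $J$ on $V_\theta$, and hence of $M$. Thus $\rho=1$. By the Perron--Frobenius theorem this eigenvalue of $M$ is algebraically simple and has an eigenvector $u>0$. The characteristic polynomial of $M$ is the product of those of $M|_{\ker\partial}$ and $J|_{V_\theta}$. Therefore $\partial u\ne0$, and $\partial u$ spans the kernel of $J-\mathrm{id}$ on $V_\theta$.

Write $\CF(\beta)=\beta$ in coordinates on $V_\theta$. We can omit one equation so that the others have independent differentials at $\alpha$. Near $\alpha$ they define an analytic curve $\alpha(s)=\alpha+s\,\partial u+O(s^2)$. The omitted equation holds for a sequence of non-zero parameters tending to $0$, so by analyticity it holds for all small $s$. As $\partial$ is onto, $\alpha(s)=\alpha+\partial\big(su+O(s^2)\big)$. For small $s>0$, both $su+O(s^2)$ and $\alpha(s)$ are positive vectors.
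\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:isolated}]
Take a counterexample $Z$ with the smallest support, and let $\alpha$ be its law. Some fibre of $\ell$ has two elements, so there is a congruence other than equality. Let $\theta$ be a minimal one. The proposition holds for $Z/\theta$, so all stationary distributions close to $\alpha$ lie in $\alpha+V_\theta$. Thus Lemma~\ref{lem:curve} applies.

Let $K^0,\dots,K^k$ be a tower for $Z$. Take the least $i$ such that $Z$ is a.s.\ a function of $(Z/\theta,K^i)$. Then $i\ge1$. Write $K^i=(K^{i-1},U)$, and assume by symmetry that this extension is lower. Put $K=(Z/\theta,K^{i-1})$ and $Y=(K,U)$. Then $Y$ is a lower extension of $K$, and $Z=\pi\circ Y$ for some $\pi$.

Consider two sets of pairs of elements of the support of $Y$. The set $D_1$ contains all pairs of the form $\big((x,P),(x,P')\big)$. The set $D_2$ contains those with $P\supseteq P'$. Both are preserved by the contexts of $Y$. Let $E_j$ consist of the non-diagonal images under $\pi$ of pairs in $D_j$. These are pairs of $\theta$-equivalent elements. Each $E_j$ is closed, since every context of $Z$ lifts to one of $Y$.

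Suppose that $E_j\ne\emptyset$. Take a stationary $\beta=\alpha+\partial c\ne\alpha$ from Lemma~\ref{lem:curve}, with $\sum_ec_e\le\min_y\alpha_Y(y)$. For each $e\in E_j$ choose a preimage $(y_e,y'_e)\in D_j$. Give the nodes of depth $h$ their true $Y$-values. Then, independently at each of them, change $y_e$ to $y'_e$ with probability $c_e/\alpha_Y(y_e)$, the changes for different $e$ being mutually exclusive. Let $Y_h$ be the result of evaluation. The $\pi$-images of the starting values have law $\beta$, so $\pi(Y_h)$ has law $\beta$ too. Consequently
\begin{equation}\label{eq:persist}
\sum_a\Pr\nolimits_a\big(\pi(Y_h)\ne\pi(Y)\big)\ge\|\beta-\alpha\|_\infty>0\qquad\text{for all }h.
\end{equation}

By minimality of $i$ we have $E_1\ne\emptyset$. Apply the construction with $j=1$. By Lemma~\ref{lem:sandwich}, $Y_h=(K,V_h)$ with $V_h\supseteq U^h$, and $U^h=U$ with probability tending to $1$. By~\eqref{eq:persist}, for large $h$ it happens with positive probability that $(Y_h,Y)\in D_2$ and $\pi(Y_h)\ne\pi(Y)$. So $E_2\ne\emptyset$.

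Now apply the construction with $j=2$. This time Lemma~\ref{lem:sandwich} gives $U^h\subseteq V_h\subseteq U$. Hence $Y_h=Y$ with probability tending to $1$, contradicting~\eqref{eq:persist}.
\end{proof}

\section{Computing measures}\label{sec:computing}

We use the following tool from real algebraic geometry.

\begin{fact}[{\cite[Chapters 12 and 13]{BPR}}]\label{fact:bpr}
Given an integer polynomial of bounded degree in $N$ variables, with coefficients of $\lambda$ bits, one can compute in time $2^{O(N)}\lambda^{O(1)}$ a list of $2^{O(N)}$ real zeros that meets every connected component of its real zero set. Each listed point is given by rational functions of one real root of a univariate polynomial. All degrees involved are $2^{O(N)}$, and all coefficients have $\lambda2^{O(N)}$ bits.
\end{fact}

A rational linear combination of the coordinates of such a point can be converted into a minimal polynomial with an isolating interval, and two such numbers can be compared. Both tasks take time polynomial in the size of the representations~\cite{BPR,LLL}.

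\begin{corollary}\label{cor:list}
Given a recursion with $N$ elements, one can compute in time $2^{O(N)}\cdot\mathrm{poly}$ a list of $2^{O(N)}$ stationary distributions, represented as above. The list contains the law of every tame summary with values in this recursion, whatever its support.
\end{corollary}

\begin{proof}
For each $S'\subseteq S$, substitute $\beta(x)=u_x^2$ for $x\in S'$, and $\beta(x)=0$ otherwise, into the equations of a stationary distribution. Sum the squares of these equations, clear denominators, and apply Fact~\ref{fact:bpr}. If a tame summary has law $\alpha$ and support $S'$, then $(\sqrt{\alpha(x)})_{x\in S'}$ is an isolated zero by Proposition~\ref{prop:isolated}. So it is listed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We simulate the main call of $\Solve$. At most $2d+3$ profiles are stored at a time. Apart from the two constant ones, each obeys a rule that refers only to itself and to older profiles that are still stored. In a call $\Solve_i(B,T)$ with odd $i$ the rules are as follows:
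\begin{itemize}
\item $X=\Delta_iX$, and $X$ agrees with $B$ above level $i$;
\item $T'=T[i{\gets}X_i]$;
\item $Y=\Delta_{i-1}Y$, and $Y$ agrees with $X$ above level $i-1$.
\end{itemize}
So the stored profiles are determined pointwise by their first levels. Let the \emph{memory} map a tree to its root label together with these first levels. By Lemma~\ref{lem:solve} they form a chain of subsets of $Q$, in a known order. Hence the memory has at most $m(2d+4)^n$ values.

The rules also compute the memory at $t$ from $t(\varepsilon)$ and the memory at $t|_\dL$ and $t|_\dR$. On triples for which they do not produce a chain, which have probability zero, we choose any value with the correct letter. Thus the memory is a summary, and its recursion depends only on which variables are currently stored.

We maintain its law and the fact that it is tame. Copying levels and discarding profiles are quotient maps, so the new law is obtained by summation. The test in step~3 is read off the support. It remains to consider the limit steps. The first level of $\Delta_i^\uparrow Y$ is the limit of
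\[
U^0=\emptyset,\qquad U^{h+1}=\Delta\big(Y\cup(U^h\times\{1,\dots,i\})\big).
\]
So storing it is a lower extension of the memory, in a recursion with at most $N=m(4d+8)^n$ elements. We compute the list of Corollary~\ref{cor:list}, keep the entries whose marginal is the current law, and take the one of least weight. By Lemma~\ref{lem:select} it is the new law. The steps $\Delta_i^\uparrow B$ and $\Delta_i^\downarrow$ are handled in the same way.

Every law we hold is obtained by summation from a single listed point, so representations do not grow during the computation. Each step therefore costs $2^{O(N)}\cdot\mathrm{poly}$.

At the beginning of all iterations of one loop, the memory is a tame summary for the same recursion. Its laws are pairwise distinct, because the expected size of $X$ changes strictly monotonically. By Corollary~\ref{cor:list} there are at most $2^{O(N)}$ iterations. Loops are nested to depth $d$, so the procedure ends after $2^{O(dN)}=2^{m(d+1)^{O(n)}}$ steps.

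By Lemma~\ref{lem:solve} we obtain the law of the summary that records the root label and the set of states from which the tree is accepted. The measure is a rational linear combination of its coordinates. This summary is tame and has at most $m2^n$ values. Another application of Corollary~\ref{cor:list} places its law in a number field of degree $2^{O(m2^n)}$.
\end{proof}

\section{Formulae over the reals}

A stationary distribution $\beta$ defines a branching process $\CP_\beta$ on its support, with real probabilities:
\[
\tau_\beta(x)(y,z)=\frac{\tau(\ell x)(\ell y,\ell z)\beta(y)\beta(z)}{\beta(x)}\quad\text{if }f(\ell x,y,z)=x,
\]
and $\tau_\beta(x)(y,z)=0$ otherwise. This is the recursive tree process of~\cite{AB,JPS}. Draw its root from $\beta$ on the fibre of $a$. Then its part down to depth $h$ is distributed as a $\mu_a$-tree evaluated from depth $h$ with values drawn from $\beta$. In particular, a map $\pi$ that commutes with recursions sends $\CP_\beta$ to $\CP_{\pi_*\beta}$.

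\begin{proof}[Proof of Theorem~\ref{thm:classes}(a)]
Consider a recursion $S$ whose elements carry a subset of $Q\times\{1,\dots,d\}$. Reading this subset at the root defines a profile $X$ on $S$-labelled trees, on which $\CA$ runs through $\ell$. Assume that the recursion enforces $X=\Delta_iX$. For a stationary $\beta$, let $C_i(\beta)$ state that $X=W_iX$ a.s.\ in $\CP_\beta$. The condition $C_0$ is always true.

Extend $S$ by a second profile $X'$, with the rule that $X'=\Delta_iX'$ and $X'$ agrees with $X$ above level $i$. This multiplies the size by $2^n$. We claim that, for odd $i$, the condition $C_i(\beta)$ is equivalent to the conjunction of $C_{i-1}(\beta)$ and the following statement:
\begin{quote}
for every stationary $\gamma$ on the extension that has marginal $\beta$ and satisfies $C_{i-1}(\gamma)$ with respect to $X'$, the expected size of $X'$ is at least that of $X$.
\end{quote}
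Here expectations are summed over the root letters.

Assume $C_i(\beta)$. Then $C_{i-1}(\beta)$ follows from (W2). For each $\gamma$ as above, (W1) and (W3) give $X=W_iX=W_iX'\le X'$ a.s.

Conversely, annotate the nodes of a $\CP_\beta$-tree with $X'=W_iX$. This is measurable, as it is given by regular languages. Given the $A$-labels down to depth $h$, the annotated subtrees at depth $h$ are independent copies of the whole annotated tree, for the respective letters. So the law $\gamma$ at the root is stationary, and the annotated tree is distributed as $\CP_\gamma$. By (W2), $C_{i-1}(\gamma)$ holds. Now $C_{i-1}(\beta)$ and (W3) give $X'\le X$, and the inequality of expectations forces $X'=X$. This proves the claim. For even $i$ the inequalities are reversed.

By induction, $C_i$ is expressed by a $\Pi_i$ formula with $O(2^i)$ quantifier-free parts. Start with the recursion on $A\times\pow(Q)$ given by $X=\Delta_dX$, and let $d$ be odd. By (W3), every stationary $\beta$ satisfying $C_{d-1}$ has $W_dX\le X$ a.s., and the true law achieves equality. Hence the measure is at most $q$ if and only if some stationary $\beta$ satisfies $C_{d-1}(\beta)$ and
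\[
\sum_a\alpha_{\mathrm I}(a)\sum_{P\ni q_{\mathrm I}}\beta(a,P)\le q.
\]
This is a $\Sigma_d$ sentence, and all recursions in it have at most $m2^{nd}$ elements. The case of even $d$ is dual.
\end{proof}

\section{Lower bounds}

A \emph{system} is a finite set of \emph{gates}. Each gate has two successors, a priority, and one of the operations
\[
0,\qquad1,\qquad x\wedge y=xy,\qquad x\vee y=x+y-xy,\qquad\avg(x,y)=(x+y)/2.
\]
Given \emph{reliabilities} $c_g\in(0,1]$, unfold the system into a random game as follows. Each occurrence of a gate $g$ is independently replaced by $0$ with probability $1-c_g$. An occurrence of $\avg$ keeps one successor, chosen by a fair coin. Gates $\vee$ belong to $\exists$ and gates $\wedge$ to $\forall$. Player $\exists$ wins at $1$ and loses at $0$, and infinite plays are decided by the parity condition. The \emph{value} of a gate is the probability that $\exists$ wins from it. Such a system is a Markov branching play, and the following is known.

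\begin{fact}[\cite{Mio,GMMS,MM}]\label{fact:mio}
The values form the nested solution in $[0,1]$ of the equations $x_g=c_g\cdot\mathrm{op}_g(x_{g'},x_{g''})$, where $g',g''$ are the successors of $g$. Odd priorities give least fixed points, even ones give greatest fixed points, and higher priorities are outermost.
\end{fact}

\subsection{Encoding formulae in systems}

A \emph{$(k,s)$-formula} is a quantified Boolean sentence with $k$ alternating blocks of $s$ variables each, the last block being universal. Its matrix is a circuit of at most $s$ binary conjunctions and disjunctions over literals.

\begin{proposition}\label{prop:gadget}
From a $(k,s)$-formula one can construct a system with $O(k(s+k))$ gates, priorities $1,\dots,k$, and an output gate, with the following property. Suppose that there are at most $N$ gates and all reliabilities are at least $1-2^{-2^{3N}}$. Then the value of the output is above $1/2$ if the formula is true, and below $1/2$ if it is false. One can also ensure that every gate is a successor of at most two gates.
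\end{proposition}

Two earlier ideas lie behind the proof. Plaisted~\cite{Pl} encoded Boolean valuations by univariate polynomials of high degree. Etessami et al.~\cite{EPRY} used a least fixed point on a line as an exhaustive search. Our task is to achieve this with the five operations above, and to iterate it. We first hide arbitrary arithmetic in a small perturbation of the identity. In the next lemma all reliabilities are $1$.

\begin{lemma}\label{lem:arith}
Let a polynomial $u(z)$ be computed from $z(1-z)$ by a straight-line program with $l$ operations $+,-,\times$. Then an acyclic system with input $z$ and $O(l+1)$ gates computes $z+\epsilon u$, $z-\epsilon u$, $\epsilon$, and $1-\epsilon$, for some constant $\epsilon\in(0,1]$.
\end{lemma}

\begin{proof}
We keep each constant $\lambda$ together with $1-\lambda$. Such pairs can be multiplied and halved with $O(1)$ gates. They also allow us to compute
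\[
\mix_\lambda(x,y)=\avg\big(x\vee(\lambda\wedge y),\ x\wedge((1-\lambda)\vee y)\big)=x+\tfrac\lambda2(y-x).
\]
For $u=z(1-z)$ take $z\vee z$, $z\wedge z$, and $\epsilon=1$. To negate $u$, swap the two outputs. Suppose that $z\pm a$ and $z\pm a'$ are available, where $a=\epsilon u$ and $a'=\epsilon'u'$. The mean of
\[
(z+a)\wedge(z+a'),\quad(z-a)\wedge(z-a'),\quad(z+a)\vee(z-a'),\quad(z-a)\vee(z+a')
\]
is $z+\epsilon\epsilon'uu'$. The mean of $\mix_{\epsilon'}(z,z+a)$ and $\mix_\epsilon(z,z+a')$ is $z+\frac{\epsilon\epsilon'}4(u+u')$. The outputs with the opposite sign are obtained by changing the signs of $a$ or $a'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gadget}]
\emph{Signals.} Put $e_j=k+2+(j-1)(s+k+2)$ and $w_j=16^{k-e_j}$ for $1\le j\le k$. Let $\Lambda(y)=4y(1-y)$ and $\sigma=\Lambda(z)$. Write $z=\sin^2(\pi\varphi)$ with $\varphi\in[0,\frac12]$. The \emph{signal} of the $i$-th variable of block $j$ is
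\[
\Lambda^{4(e_j+i)}(z)=\sin^2\big(\pi16^{e_j+i}\varphi\big).
\]
On $I=[\frac12-3w_1,\frac12+3w_1]$ we have $\sigma\ge0.99$ and $3\le dz/d\varphi\le\pi$. This has two consequences.
\begin{itemize}
\item[(S1)] Every subinterval of $I$ of length $16^{-e_j}$ contains a point at which the signals of block $j$ are within $0.1$ of any prescribed Boolean values.
\item[(S2)] For $j<k$, a move by at most $3w_{j+1}$ within $I$ changes the signals of block $j$ by less than $0.1$.
\end{itemize}
For (S1), the corresponding range of $\varphi$ contains all numbers with some fixed first $e_j+1$ hexadecimal digits. Set each of the next $s$ digits to $0$ or $8$. For (S2), the signals have Lipschitz constant at most $2\cdot16^{e_j+s}$, while $w_{j+1}=16^{-e_j-s-2}$.

\emph{The matrix.} Fix an integer polynomial $R\colon[0,1]\to[0,1]$ with $R(0)=0$ and $R(1)=1$, such that $R\le0.05$ on $[0,0.6]$ and $R\ge0.95$ on $[0.8,1]$. A sufficiently high iterate of $3y^2-2y^3$, applied to $y^2$, will do. The signal of a negated variable is one minus the signal of the variable.

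Represent a literal with signal $y$ by $\sigma R(y)$ if its variable is existential, and by $\sigma(1-R(1-y))$ if it is universal. Represent conjunction by $R(xy)$ and disjunction by $1-R((1-x)(1-y))$. Let $o$ be the resulting output, and put $p=\sigma(2o-1)$. Then $|p|\le1$ on $[0,1]$.

If a valuation satisfies the matrix and its true literals are represented by numbers at least $0.9$, then so are all its true gates, and $p\ge1/2$ provided $z\in I$. Dually, if it falsifies the matrix and its false literals are represented by numbers at most $0.1$, then $p\le-1/2$ provided $z\in I$.

The polynomial $p$ is built from $\sigma$ by $O(k(s+k))$ applications of fixed integer polynomials without constant terms. So Lemma~\ref{lem:arith} provides gates computing $z+\epsilon p(z)$.

\emph{The system.} Put $w_{k+1}=\epsilon$, $z_0=1/2$, and $z_{k+1}=z_k+\epsilon p(z_k)$. The constants $w_1,\dots,w_k$ come from one chain of halvings. For $1\le j\le k$, introduce a gate $z_j$ of priority $k+1-j$, defined by
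\begin{align}
z_j&=\avg\big(\mix_{w_j}(z_j,z_{j+1}),\ \mix_{w_{j+1}}(z_j,z_{j-1})\big)\nonumber\\
&=z_j+\frac{w_jw_{j+1}}4\Big(\frac{z_{j+1}-z_j}{w_{j+1}}-\frac{z_j-z_{j-1}}{w_j}\Big).\label{eq:spring}
\end{align}
Existential blocks thus get greatest fixed points, and universal blocks get least ones. The output is $z_1$. All other gates have priority $1$ and form an acyclic part. To bound the number of predecessors, pass values through chains of copies $\avg(x,x)$. This increases the size by a constant factor.

By Fact~\ref{fact:mio}, after substituting the acyclic part we are left with $k$ nested monotone equations. Their right-hand sides differ from~\eqref{eq:spring} by at most $2^N2^{-2^{3N}}$, since every operation is $1$-Lipschitz in each argument. A positive constant computed by $N$ reliable gates is at least $2^{-2^N}$, and this applies to all $w_j$. So the error amounts to an extra term in the bracket of~\eqref{eq:spring}, of absolute value at most $\xi=4^{-k-2}$.

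\emph{Analysis.} Let $p_k=p$. For $1\le j\le k$, let $G_j(x)$ be the value of $z_j$ in the nested solution of equations $j,\dots,k$ when $z_{j-1}=x$. For $j=1$ only $x=1/2$ is considered. Put $p_{j-1}(x)=(G_j(x)-x)/w_j$. Then $G_j(x)$ is the greatest or the least fixed point of a monotone map
\[
z\mapsto z+\frac{w_jw_{j+1}}4\Big(p_j(z)-\frac{z-x}{w_j}+\mathrm{err}(x,z)\Big),\qquad|\mathrm{err}|\le\xi.
\]
It follows that
\begin{equation}\label{eq:follow}
|p_{j-1}(x)-p_j(G_j(x))|\le\xi.
\end{equation}
Hence all $|p_j|$ are at most $2$, and $|G_j(x)-x|\le2w_j$. If block $j$ is existential, the Knaster--Tarski theorem also gives
\begin{equation}\label{eq:choose}
\frac{z-x}{w_j}\le p_j(z)-\xi\quad\Longrightarrow\quad p_{j-1}(x)\ge\frac{z-x}{w_j}.
\end{equation}

Suppose that the formula is true, and fix a winning strategy for its existential player. Consider sequences $x_0=1/2,x_1,\dots,x_j$ with $|x_i-x_{i-1}|\le2w_i$. They stay in $I$. Such a sequence gives values to each block $i\le j$, by rounding its signals at $x_i$. Call it \emph{legal} if, for each existential block $i\le j$, these signals are within $0.1$ of the move prescribed by the strategy.

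We show by downward induction that $p_j(x_j)\ge\gamma_j:=4^{j-k}/2$ for every legal sequence. Note that $\xi\le\gamma_j/2$.

Let $j=k$. By (S2), at $x_k$ the true existential literals have signals at least $0.8$, and the true universal ones have signals at least $0.4$. So all true literals are represented by numbers at least $0.9$, and $p(x_k)\ge1/2$.

Now take a legal sequence ending with $x=x_{j-1}$. If block $j$ is universal, then $x_j=G_j(x)$ is a legal continuation, and~\eqref{eq:follow} gives $p_{j-1}(x)\ge\gamma_j/2$. If it is existential, consider the interval $[x+w_j\gamma_j/4,\ x+w_j\gamma_j/2]$. Its length is at least $16^{-e_j}$, so by (S1) it contains a legal continuation. Then~\eqref{eq:choose} gives $p_{j-1}(x)\ge\gamma_j/4=\gamma_{j-1}$.

Thus the output has value $\frac12+w_1p_0(\frac12)>\frac12$. If the formula is false, exchange the players and reverse the signs. In the base case, false universal literals then have signals at most $0.2$, and false existential ones at most $0.6$. So all false literals are represented by numbers at most $0.1$, as required.
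\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}(b)]
Take $k=d$ and use the gates as letters. The process labels the children of a gate with its successors, except that both children of an $\avg$ gate get one successor chosen by a fair coin. The only state of the automaton applies the operation of the current letter, going left at $\avg$, and emits its priority. The measure is the value of the output when all reliabilities are $1$. With $q=1/2$, the problem $\mathrm{Cmp}_d$ expresses the truth of a $\Sigma_d$ formula for even $d$, and the falsity of a $\Pi_d$ formula for odd $d$.
\end{proof}

\subsection{Encoding systems in automata}

We now let one letter serve many gates. An automaton with few states cannot carry the name of a gate down the tree. We therefore write the name at the bottom of a long random list, where it can be consulted from every element of the list.

\begin{lemma}\label{lem:encode}
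Let $b\ge2$ be even, let $r,h\ge1$, and let the system of Proposition~\ref{prop:gadget} have at most $N=hb^r$ gates. One can construct, in time polynomial in $N$, a process with $hb$ letters and an automaton with $O(rb)$ states and priorities $1,\dots,k$. The measure of its language does not depend on the root letter. It is above $1/2$ if the formula is true, and below $1/2$ otherwise. For $h=1$ the measure is the coin-flipping one.
\end{lemma}

\begin{proof}
\emph{The process.} Distribute the gates over $h$ \emph{pages}, numbered modulo $h$, with at most $b^r$ gates on each. Within a page, give the gates distinct \emph{offsets}, which are words of $r+3$ digits from $\{0,\dots,b-1\}$. The \emph{neighbours} of a page $P$ are $P$, $P-1$, and the pages containing successors of its gates.

Each page has at most $2b^r+2$ neighbours, and is a neighbour of at most that many pages. So we can greedily colour the pages with words of $2r+4$ digits, giving distinct colours to the neighbours of any one page. The \emph{address} of a gate is the colour of its page followed by its offset.

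A letter is a page together with a digit. The right child of a node inherits its page, and the left child gets a uniformly chosen neighbour of it. Digits are uniform and independent.

\emph{Reading a tree.} Let $M$ be a \emph{marker} language, whose probability $\eta\in(0,1)$ is the same for every root page. The \emph{cells} of a tree are the nodes $\dR^{4j}$. The four \emph{side trees} of a cell $v$ are rooted at $v\dL$, $v\dR\dL$, $v\dR^2\dL$, and $v\dR^3\dL$. A cell is \emph{marked} if its third side tree is in $M$.

Almost surely there is a first marked cell. The first $r+3$ digits on the leftmost branch of its fourth side tree are the \emph{offset} of the tree. Preceded by the colour of the root page, they form its \emph{address}. The tree \emph{represents} a gate $g$ if it has the page and the offset of $g$.

In a tree representing $g$, a cell \emph{matches} if its first two side trees have the addresses of the two successors of $g$. By the choice of colours, they then represent these successors. Take the first matching cell strictly before the first marked one, and apply $g$ to these two side trees. The parity of the digit at this cell serves as the coin for $\avg$. If there is no such cell, take the result $0$.

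Given the root page, all side trees and all digits at cells are independent. So this rule, applied recursively, produces exactly the random unfolding of the system, for certain reliabilities $c_g>0$. A cell matches with some probability $\rho\ge(hb^{r+3})^{-2}\ge N^{-8}$, and
\begin{equation}\label{eq:fail}
1-c_g=\frac{\eta}{\eta+(1-\eta)\rho}\le\eta N^8.
\end{equation}

\emph{The automaton.} We use moves along paths of length at most $4$, which costs a constant factor in states. Priorities not mentioned are $1$. Assume that automata for $M$ and for its complement, correct a.s., are available.

A \emph{test} checks that the $i$-th digit of the address is at least $j$, or that it is less than $j$, where $0\le j\le b$. A digit of the colour is read from the current letter. For a digit of the offset, the test verifies that the current cell is unmarked and moves to the next cell, or verifies that it is marked and walks to the digit. Tests need $O(rb)$ states. They are closed under negation, so any Boolean condition on addresses is a positive combination of tests.

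The main state $\mathit{ev}$, at a cell of page $P$, has the transition
\begin{equation}\label{eq:ev}
\mathrm{unmarked}\wedge\bigvee_{g\text{ on }P}\Big(\mathrm{is}_g\wedge\big((\mathrm{match}_g\wedge\mathrm{apply}_g)\vee(\neg\mathrm{match}_g\wedge(\dR^4,\mathit{ev},1))\big)\Big).
\end{equation}
Here $\mathrm{is}_g$ tests that the subtree at $\dR^4$ has the address of $g$, and $\mathrm{match}_g$ tests the first two side trees. The formula $\mathrm{apply}_g$ performs the operation of $g$, sending $\mathit{ev}$ to these side trees with the priority of $g$.

The initial state goes left until it sees the page of the output gate. It then goes right until the left child has the address of that gate, and enters this child in state $\mathit{ev}$. All searches and tests end a.s. So, for every root letter, the measure is the value of the output with reliabilities~\eqref{eq:fail}.

\emph{The marker.} It remains to make $\eta$ tiny. Consider the acyclic system with gates $0$, $1$, $\avg(0,1)$, followed by $4N$ successive squarings. Lay it out consecutively on the same pages, with $b^{r+3}$ gates per page. Successors then lie on the same or the previous page.

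Apply the above construction to this system, with the marker ``the root digit is even''. We get a language $M$ with $0<\eta\le2^{-2^{4N}}$. Almost surely all plays of its automaton are finite. So the complement of $M$ is recognised a.s.\ by dualising the operations and letting $\mathit{ev}$ accept at a marked cell.

Use $M$ as the marker for the main system. By~\eqref{eq:fail} we get $1-c_g\le2^{-2^{3N}}$, and Proposition~\ref{prop:gadget} applies.
\end{proof}

\begin{lemma}\label{lem:amplify}
By adding three states, with priorities $2$ and $3$, the measure in Lemma~\ref{lem:encode} can be made equal to $1$ for a true formula and to $0$ for a false one, for every root letter. If $k=1$, the resulting automaton is weak.
\end{lemma}

\begin{proof}
Let $x$ be the original measure. Add the transitions
\[
u\mapsto(\dL,q_{\mathrm I},1)\wedge(\dR,u',2),\qquad u'\mapsto(\dL,u,2)\vee(\dR,u,2),\qquad u''\mapsto(\dL,u,2)\vee(\dR,u'',3).
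\]
The probability of acceptance from $u$ is the greatest solution of $y=x(2y-y^2)$ in $[0,1]$. It is positive exactly when $x>1/2$. The new initial state $u''$ asks for one success in infinitely many independent trials with this probability.
\end{proof}

\subsection{Trading states for priorities}

The factor $b$ in the number of states comes from remembering the threshold $j$ of a test. The parity condition can make the comparison instead.

\begin{lemma}\label{lem:compress}
For $k=1$, the automaton of Lemma~\ref{lem:amplify} can be replaced by one with the same measure, $O(r)$ states, and priorities at most $4b+8$.
\end{lemma}

\begin{proof}
Remove $j$ from the states of the tests. On entering a test ``at least $j$'', emit $2j-1$. On reaching its digit $x$, emit $2x$ and restart from the initial state at the left child. For a test ``less than $j$'', emit $2j$ and $2x+1$ instead. In both cases the larger of the two numbers is even exactly when the test succeeds. Add $6$ to these priorities for tests of the main system, and $2b+8$ for tests of the marker system.

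Restarts cut a play into rounds, each of which is a play of the old automaton on a subtree. Consider a round that ends with a restart. It enters at most one test of the main system, and afterwards at most one test of the marker system. The last test entered is the one completed, and it supplies the largest priority of the round. So this priority is even exactly when $\exists$ wins the round in the old game.

If the old measure is $1$, then a.s.\ $\exists$ wins the old game on every subtree. Let her follow a winning strategy in each round. A play then has a last round, which she wins, or infinitely many rounds with even maxima. She wins in both cases. If the old measure is $0$, the same argument applies to $\forall$, by determinacy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eth}]
By ETH and sparsification~\cite{IPZ}, there is $\epsilon_0>0$ such that satisfiability of 3-CNF formulae with $s$ clauses cannot be decided in time $2^{\epsilon_0s}\cdot\mathrm{poly}$. Unsatisfiability is expressed by a $(1,O(s))$-formula, which gives a system with at most $Cs$ gates.

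If $d<16$, take $b=2$ and use Lemma~\ref{lem:encode}. Otherwise take the largest even $b$ with $4b+8\le d$ and use Lemma~\ref{lem:compress}. In both cases $d+1\le b^5$, and the automaton has at most $C'r$ states. The constants $C$ and $C'$ are absolute.

Choose $r=\lfloor n/C'\rfloor$, $h=\lceil Cs/b^r\rceil$, and $c=1/(10C')$. Then $m=hb$, and for fixed $n$ and $d$ we have
\[
m(d+1)^{cn}\le Cs\,b^{2-n/(2C')}+O(1).
\]
Since $b\ge2$, the coefficient of $s$ is below $\epsilon_0$ for all $n\ge n_0$, where $n_0$ does not depend on $d$. An algorithm with the stated running time would therefore contradict the choice of $\epsilon_0$.
\end{proof}

\subsection{Succinct systems}

\begin{proof}[Proof of Theorem~\ref{thm:classes}(c)]
Acceptance by an alternating machine in exponential time, with polynomially many alternations, is expressed by a $(k,s)$-formula with $k$ polynomial and $s$ exponential. The blocks hold the choices made in successive phases. The matrix is the tableau circuit of the resulting deterministic computation, with negations pushed to the inputs. Its wiring is computable in polynomial time from the binary index of a gate.

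The construction of Proposition~\ref{prop:gadget} replaces gates by fixed gadgets and adds chains of copies of fixed gadgets. We omit the bound on predecessors, which is not needed for one page. So we can construct in polynomial time a Boolean circuit $\Gamma$ that maps the index of a gate of the system to its operation, priority, and successors.

Apply Lemma~\ref{lem:encode} with $h=1$ and $b=2$. As the offset of a gate take its index followed by the values of all wires of $\Gamma$ on that index, suitably padded. A polynomial $r$ suffices.

Only the transition~\eqref{eq:ev} is too large. Replace its disjunction by a case distinction on the operation and the priority, which are written in the offset. The matching condition says that the offsets of the two side trees are consistent valuations of the wires of $\Gamma$, and that their indices are the successors written in the current offset. This is a formula of polynomial size. In the marker system, apart from its first three gates, matching means that both indices are one less than the current one. This too has a formula of polynomial size.

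The automaton is thus computable in polynomial time, and Lemma~\ref{lem:amplify} makes its measure $0$ or $1$. For a nondeterministic machine, rejection is expressed with $k=1$, and the automaton is weak.
\end{proof}

\section{Conclusions}

Under ETH, the time needed to compute the measure of a regular set of trees, or just to compare it with $1/2$, is $2^{m(d+1)^{\Theta(n)}}$. Priorities raise the cost of finding the measure, although the bound on its algebraic degree does not depend on them.

We have not proved completeness for a complexity class. For fixed $n$ and $d$, Theorem~\ref{thm:classes} places $\mathrm{Cmp}_d$ between the $d$-th level of the polynomial hierarchy and the $d$-th level of its real counterpart. The latter lies in the counting hierarchy by a theorem of Meiburg~\cite{Mei}. For unrestricted automata, the same gap between Boolean and real quantifiers appears one exponential higher.

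Two further cases remain open. Lemma~\ref{lem:compress} uses priorities on transitions; with priorities on states, our bounds leave the exponent between $m2^{\Omega(n)}$ and $m(d+1)^{O(n)}$. Also, Lemma~\ref{lem:encode} relies on alternation, and we do not know whether it has an analogue for nondeterministic automata.

\end{document}
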